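# Infinitely many stable localized structures in cavity-enhanced second-harmonic generation with temporal walk-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean-field model of doubly resonant second-harmonic generation supports bright and dark localized structures made of two locked domain walls. The proof applies near an explicit family of points where bistability sets in and the opposite dispersions of the two waves compensate. The family includes a phase-matched cavity. Both kinds of states undergo collapsed snaking, and infinitely many of each are nonlinearly stable at a single pump value. They tolerate a range of walk-off that does not shrink with their width, and we obtain their drift speed.

A temporal localized structure (LS) circulating in a resonator emits a pulse train, and hence an optical frequency comb [1]. Knowing which LSs exist, and which are stable, amounts to knowing which combs a cavity can sustain.

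The theory is most advanced for Kerr resonators. There, bright LSs have been observed [2], and dark ones have been organized numerically into snaking diagrams [3]. Bengel and de Rijk have proved the existence of stable bright combs [4] and, under periodic forcing, of dark pulses whose stability they leave open [5].

For second-harmonic generation (SHG), LSs were first found in diffractive cavities [6]. Dispersive cavities add the walk-off between the two waves [7]. When it vanishes and the group velocity dispersions (GVDs) have opposite signs, bright and dark LSs appear [8]. Mas Arabí *et al.* [9] traced them to the locking of domain walls (DWs) between two continuous-wave (cw) states. They computed the collapsed snaking of these LSs and found that walk-off eventually destroys them. Dark states were studied further in [10], where a detailed treatment of walk-off was left open.

These SHG results are numerical and reach finitely many folds. General theory predicts locking once a nondegenerate DW with oscillatory tails is given [11], and proves the snaking for reversible systems [12]. To our knowledge, no such DW has been shown to exist in SHG. Moreover, walk-off breaks reversibility, and the locking force decays exponentially with the width, so the survival of wide states is not evident.

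Here we construct the DWs, and prove locking, collapsed snaking and nonlinear stability on an open set of parameters, with walk-off. We use the normalized model of [7,9] on the line $x\in\mathbb R$:

$$
\begin{aligned}
\partial_tA&=-(1+i\Delta_1)A-i\eta_1\partial_x^2A+iB\bar A+S,\\
\partial_tB&=-(\alpha+i\Delta_2)B-d\,\partial_xB-i\eta_2\partial_x^2B+iA^2 .
\end{aligned}\tag{1}
$$

The fields $A$ and $B$ are the fundamental and the second harmonic. The parameters are the pump $S$, the loss ratio $\alpha$, the detunings $\Delta_j$, the GVDs $\eta_j$ and the walk-off $d$. We call an LS *stable* if every small $H^2$ perturbation of it converges exponentially to a translate of it.

**Theorem.** *There are constants $b_1\approx0.61$ and $b_2\approx1.98$ with the following property. Fix $\alpha_0>0$. For every sufficiently small $\delta>0$ there is $d_0>0$ such that (i)–(iv) hold whenever $\alpha\ge\alpha_0$, $|d|\le d_0\alpha$, $\eta_1=-1$ and*

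$$
\Delta_1=\tfrac{5\sqrt3}{4}(1+b_1\delta^4),\qquad \Delta_2=\tfrac{19\alpha}{\sqrt3}(1+b_1\delta^4),\qquad \eta_2=\tfrac{32\alpha}{11}(1+b_2\delta^2).\tag{2}
$$

*(i) At a Maxwell point $S_M\approx91\sqrt{\alpha/288}$, which is even in $d$, two cw states are joined by spectrally stable DWs of both polarities. These travel at a common speed $v_M=(1+o(1))\,9d/(9+40\alpha)$, where $o(1)\to0$ as first $d/\alpha\to0$ and then $\delta\to0$.*

*(ii) There are smooth branches of bright and of dark LSs, parametrized by the width $L\ge L_0$. On each branch the pump and the speed satisfy*

$$
S(L)-S_M=\operatorname{Re}\big(C_1e^{-\Lambda_1L}+C_2e^{-\Lambda_2L}\big)+O(e^{-(\nu+\kappa)L}),\qquad v(L)-v_M=O(e^{-\nu L}).\tag{3}
$$

*Here $C_j\ne0$, the $\Lambda_j$ are not real, $\nu=\min_j\operatorname{Re}\Lambda_j>0$ and $\kappa>0$.*

*(iii) A bright LS is stable where $S'(L)>0$ and has one unstable eigenvalue where $S'(L)<0$. For dark LSs the signs are reversed.*

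*(iv) Each branch has infinitely many folds. At $S=S_M$, infinitely many stable bright and infinitely many stable dark LSs coexist.*

*Statements (ii)–(iv) persist under small changes of $\alpha,\Delta_1,\Delta_2,\eta_2$.*

The choice $\alpha=15/38$ gives the phase-matched case $\Delta_2=2\Delta_1$. The choice $\alpha=1$ gives equal losses, with a phase mismatch. Any prescribed $d$ is admitted by taking $\alpha$ large in (2).

We begin with the cw states. Put $\varepsilon=1/\alpha$, $\hat d=d/\alpha$, $\eta=\eta_2/\alpha$, $z_1=1+i\Delta_1$ and $z_2=1+i\Delta_2/\alpha$. As a reference we take the cw state at the inflection point of the response curve:

$$
|A_h|^2=\alpha n,\qquad n=-\tfrac23\operatorname{Re}(z_1z_2),\qquad B_h=\frac{iA_h^2}{\alpha z_2}.
$$

Its pump is $S_h=A_hz_1(1+g)>0$, with $g=n/(z_1z_2)$. Writing $A=A_h(1+u)$ and $B=B_h(1+w)$ turns (1) into

$$
\begin{aligned}
\partial_tu&=-i\eta_1u''-z_1\big[u+g(w+\bar u+w\bar u)-(1+g)(S/S_h-1)\big],\\
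\varepsilon\,\partial_tw&=-\hat d\,w'-i\eta w''-z_2\big[w-2u-u^2\big].
\end{aligned}\tag{4}
$$

With $W=(u,w)\in\mathbb R^4$, $M=\operatorname{diag}(1,\varepsilon)$ and $\Pi=\operatorname{diag}(0,1)$, we abbreviate this as

$$
M\partial_tW=\mathcal AW-\hat d\,\Pi W'+\mathcal N(W,W)+(S/S_h-1)f,
$$

where $\mathcal N$ is symmetric and bilinear. We let $\varepsilon$ range over the compact interval $[0,1/\alpha_0]$, which makes the estimates uniform in $\alpha$. We call $\delta=0$, $d=0$ the *centre*. It is a cusp of the cw states, with

$$
\arg(z_1z_2)=\tfrac{5\pi}6,\qquad n=\tfrac{91}6,\qquad g=-\tfrac12\big(1+\tfrac i{\sqrt3}\big),\qquad J\equiv|B_h|^2=\tfrac{91}{48}.
$$

**Lemma 1.** *Let $\mathcal A(k)$ be the symbol of $\mathcal A$.*

*(a) At the centre, all roots $\lambda$ of $\det(\lambda M-\mathcal A(k))$ have $\operatorname{Re}\lambda<0$, except for a simple root $\lambda=0$ at $k=0$.*

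*(b) For some $c>0$, the inverse of $\lambda M-\mathcal A(k)-ik(vM-\hat d\Pi)$ is bounded when $\operatorname{Re}\lambda\ge-c$ and $|\lambda|+|k|$ is large. The bound is uniform near the centre and for $|v|,|\hat d|\le1$.*

*Proof.* Set $D_1=\Delta_1+k^2$, $D_2=\Delta_2/\alpha-\eta k^2$, $P_1=1+D_1^2-J>0$ and $P_2=1+D_2^2$. The determinant is (compare [13])

$$
(\lambda^2+2\lambda+P_1)(\varepsilon^2\lambda^2+2\varepsilon\lambda+P_2)+4n\big[(1+\lambda)(1+\varepsilon\lambda)-D_1D_2\big]+4n^2=\sum_{j=0}^4a_j\lambda^{4-j}.
$$

At the centre,

$$
a_4=\frac{k^4}{363}\big(19436-5696\sqrt3\,k^2+3072\,k^4\big),\tag{5}
$$

and the bracket has negative discriminant. For $\varepsilon=0$ the polynomial is quadratic and (a) follows. For $\varepsilon>0$ the coefficients $a_0,\dots,a_3$ are positive. The remaining Routh–Hurwitz condition is the positivity of

$$
\frac{a_3(a_1a_2-a_0a_3)}{a_1^2}-a_4=\frac{(P_2-\varepsilon^2P_1)^2}{\varepsilon(1+\varepsilon)^2}+\frac{2n}{\varepsilon}\Big[(D_2+\varepsilon D_1)^2+1+2\varepsilon-\tfrac{43}{48}\varepsilon^2\Big]+\frac{4(P_2+\varepsilon P_1)}{1+\varepsilon}.
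$$

This is clear if $|D_2+\varepsilon D_1|\ge\varepsilon$. Otherwise $D_2<0$, so $k^2>3.77$, $D_1>5.9$ and $|D_2|>4.9\varepsilon$. The last term then exceeds $96\varepsilon$, while the middle one exceeds $-28\varepsilon$. At $k=0$ the same inequality shows that the cubic factor is stable.

For (b), pair the linear equations with $2|z_2|^2\bar u$ and $n\bar w$. The coupling between $u$ and $w$, the dispersion and the transport are skew, and the losses are dissipative. Only the term in $\bar u$ remains. For large $|k|$, a change of basis $1+O(k^{-2})$ in $(u,\bar u)$ absorbs it, replacing $\pm iD_1$ by $\pm i(D_1^2-J)^{1/2}$. The numerical range then stays away from zero. For bounded $k$ and large $|\lambda|$, the $u$ block has inverse $O(|\lambda|^{-1})$ and the $w$ block has bounded inverse. ∎

Next we derive the amplitude equation for $d=0$; Lemma 3 will justify it. Let $\omega=e^{i\pi/3}$. At the centre the critical mode is $e_0=(\omega,2\omega)$. Write $u=\omega(u_1+iu_2)$, with $u_1=O(\delta^2)$, $u_2=O(\delta^4)$, $\partial_x=O(\delta)$ and $\partial_t=O(\delta^4)$. Put $p_1=i\eta_1/z_1$, $p_2=i\eta/z_2$ and $m=p_1-2gp_2$. Eliminating $w$ from (4) gives, up to $O(\delta^8)$,

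$$
\begin{aligned}
&u+g(2u+\bar u)+g(u^2+2|u|^2)+gu^2\bar u+mu''-gp_2\big[(u^2)''+2\bar uu''\big]\\
&\qquad+2gp_2^2u''''+\big(z_1^{-1}-2\varepsilon gz_2^{-1}\big)\partial_tu=(1+g)(S/S_h-1).
\end{aligned}
$$

The constant $g$ is the same at every cusp with positive detunings, and there

$$
\operatorname{Im}m=\frac{\eta_1}{|z_1|^2}+\frac{\eta}{|z_2|^2}\Big(1+\frac{\Delta_2}{\sqrt3\,\alpha}\Big).
$$

This is the effective diffusion of the critical mode, up to a positive factor. It can vanish only for opposite signs of GVD, and it does vanish at our centre.

Divide the expanded equation by $\omega$. Its real part at order $\delta^4$ gives $u_2=\frac{\sqrt3}2(u_1^2-mu_1'')$. Its imaginary part at order $\delta^6$, multiplied by $2\sqrt3$, gives

$$
\begin{aligned}
\tau\partial_tu_1={}&-\big[3m^2-4\sqrt3\operatorname{Im}(gp_2^2)\big]u_1''''+2\sqrt3(\operatorname{Im}m)u_1''+(3m+2\operatorname{Re}p_2)(u_1^2)''\\
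&+(2\sqrt3\operatorname{Im}p_2-2\operatorname{Re}p_2)u_1u_1''-u_1^3+2\sqrt3\big[\arg(z_1z_2)-\tfrac{5\pi}6\big]u_1+2(S/S_h-1),
\end{aligned}
$$

where $\tau=(120+27\varepsilon)/91$. With $r_0=4\sqrt3/1001$, the centre has $p_2=(38+2\sqrt3\,i)r_0$ and $m=-19r_0$. To leading order, the two unfolding coefficients are $88r_0b_2\delta^2$ and $\frac{297}{182}b_1\delta^4$. Set

$$
u_1=\delta^2U,\qquad \xi=\delta x/\ell,\qquad \ell^2=1000r_0,\qquad S=S_h(1+\delta^6Y/2).
$$

We obtain

$$
\tau\delta^{-4}\partial_tU=-\gamma U''''+(\tilde E-\beta U)U''-\sigma U'^2-U^3+\mu U+Y,\tag{6}
$$

with $\tilde E=0.088\,b_2$, $\mu=\frac{297}{182}b_1$ and the exact values

$$
\gamma=0.004859,\qquad\beta=0.026,\qquad\sigma=-0.038 .
$$

This is a nonvariational Swift–Hohenberg equation, the known normal form at a Lifshitz point [14]. The study of that point in [15] leaves the nonvariational case for future work. Equation (6) has no gradient structure and no symmetry $U\to-U$, so neither minimization nor oddness provides a DW.

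We now construct the DW directly. Fix $E=0.175$ and let

$$
F(y)=\gamma y''''-(E-\beta y)y''+\sigma y'^2+(y^2-1)(y-a).
$$

If $F(y)=0$, then $U=y-a/3$ is a steady state of (6) with

$$
\tilde E=E-\beta a/3,\qquad\mu=1+a^2/3,\qquad Y=-2a/3+2a^3/27 .
$$

With $a$ from the next lemma, the first two relations define $b_1$ and $b_2$. Unmarked norms and brackets refer to $L^2$.

**Lemma 2.** *For some $a\in(0.07,0.122)$ there is a solution of $F(y)=0$ with $y(\pm\infty)=\pm1$, such that:*

*(a) the spectrum of $K=F'(y)$ with real part below $0.06$ is an algebraically simple eigenvalue $0$;*

*(b) a null vector $\psi^*$ of $K^*$ satisfies $\langle\psi^*,y'\rangle>0$ and $\int\psi^*>0$;*

*(c) the roots of $\gamma\Lambda^4-(E\mp\beta)\Lambda^2+2(1\mp a)$ are neither real nor imaginary.*

*Proof.* Throughout, $a\in[0.07,0.122]$. Claim (c) follows from $(E\mp\beta)^2<8\gamma(1\mp a)$. Indeed $0.0223<0.034$ and $0.0405<0.0415$.

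*Approximate wall.* Let $T=\tanh\xi$, $s=1-T^2$ and $y_0=(3T-T^3)/2$. Then

$$
y_0'=\tfrac32s^2,\quad y_0''=-6Ts^2,\quad y_0''''=(84T-180T^3)s^2,\quad1-y_0^2=s^2(1-T^2/4).
$$

For $a=0.096$, substitution gives exactly

$$
F(y_0)=s^2\big[-0.041844\,T+0.00038\,T^3-0.125\,T^5+0.0105-0.087\,T^2-0.0075\,T^4\big].
$$

For even $j$ we have $\int s^4T^jd\xi=96/[(j+1)(j+3)(j+5)(j+7)]$. The odd part of the bracket is bounded by $0.042|T|+0.125|T|^5$ and contributes less than $3.33\times10^{-4}$ to $\|F(y_0)\|^2$. The even part contributes less than $1.35\times10^{-4}$. Hence $\|F(y_0)\|<0.0217$.

Let $\chi=\operatorname{sech}^2(3\xi/2)$ and $\hat\chi=\chi/\|\chi\|$. Since $y_0'\ge\frac32(1-y_0^2)$ and $y_0(0)=0$, comparison gives $0\le1-y_0^2\le\chi$. Therefore

$$
\|\chi-(1-y_0^2)\|^2\le\|\chi\|^2-\|1-y_0^2\|^2<\tfrac89-0.8652<0.154^2 .
$$

Changing $a$ adds $(a-0.096)(1-y_0^2)$ to $F(y_0)$. Thus, for all our $a$,

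$$
|\langle F(y_0),\psi\rangle|\le0.026\,\|\psi\|\qquad\text{for }\psi\perp\chi.\tag{7}
$$

*Coercivity.* Define $\|\psi\|_*^2=\int(\gamma\psi''^2-0.035\psi'^2+0.7\psi^2)$. Its symbol $\Sigma(q)$ exceeds each of $0.63$, $0.081q^2$ and $0.0044q^4$. With $G=(2\sqrt{0.7\gamma}-0.035)^{1/2}>0.2857$, residues give

$$
\frac1{2\pi}\int\frac{dq}{\Sigma}=\frac1{2G\sqrt{0.7}},\qquad\frac1{2\pi}\int\frac{q^2dq}{\Sigma}=\frac1{2G\sqrt\gamma}.
$$

Hence $\|\psi\|_\infty\le1.45\|\psi\|_*$ and $\|\psi'\|_\infty\le5.02\|\psi\|_*$.

Let $y=y_0+\phi$ with $\|\phi\|_*\le0.036$, so that $|\phi|\le0.055$ and $|\phi'|\le0.19$. Integration by parts gives

$$
Q(\psi)\equiv\langle F'(y)\psi,\psi\rangle=\int\gamma\psi''^2+(E-\beta y)\psi'^2+\big(3y^2-2ay-1+0.077y''\big)\psi^2,
$$

where $0.077=3\beta/2-\sigma$. We bound the terms in turn.

- We have $E-\beta y\ge0.14757$.
- Since $|\phi-a/3|\le0.096$, we have $3(y-a/3)^2\ge2.4y_0^2-12(0.096)^2$. Also $0.077|y_0''|\le0.1323$ and $a^2/3\le0.005$. So $3y^2-2ay-1+0.077y_0''\ge1.152-2.4\chi$.
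- One integration by parts gives $0.077|\int\phi''\psi^2|\le0.02926\|\psi\|\|\psi'\|\le0.05\|\psi\|^2+0.00429\|\psi'\|^2$.
- The Pöschl–Teller operator $-\partial_\xi^2-\frac{27}2\chi$ has ground state $\chi$ with eigenvalue $-9$, and the rest of its spectrum lies in $[-\frac94,\infty)$ [16]. Hence $2.4\int\chi\psi^2\le\frac8{45}\|\psi'\|^2+0.4\|\psi\|^2+1.2\langle\psi,\hat\chi\rangle^2$.

Adding these bounds,

$$
Q(\psi)\ge\|\psi\|_*^2-1.2\langle\psi,\hat\chi\rangle^2.\tag{8}
$$

*Existence.* For $0\le t\le1$ we solve $F(y_0+\phi)-(1-t)F(y_0)\in\mathbb R\chi$ with $\phi\perp\chi$, starting from $\phi=0$. By (8) the problem is strongly monotone in the ball $\|\phi\|_*\le0.036$. Solutions there are therefore unique, Lipschitz in $(t,a)$, and locally continuable. Pairing with $\phi$ and using (7) gives $\|\phi\|_*^2\le0.026\|\phi\|$. So $\|\phi\|_*<0.033$, and the boundary of the ball is never reached. At $t=1$ we obtain $F(y)=\theta(a)\chi$, with $\theta$ continuous and

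$$
\|\phi\|<0.042,\qquad\|\phi'\|^2<0.0135,\qquad\|\phi''\|<0.5 .
$$

Multiplying by $y'$ and integrating gives

$$
\theta(a)\langle\chi,y'\rangle=\tfrac43a-0.051\int y'^3 .
$$

Here $\langle\chi,y'\rangle\ge\frac43-\|\chi\|\|\phi'\|>0$. Further, $\int y_0'^3=192/77$ and $\|y_0'y_0''\|<1.742$, so

$$
\Big|\int y'^3-\tfrac{192}{77}\Big|\le6\|y_0'y_0''\|\|\phi\|+4.69\|\phi'\|^2<0.503 .
$$

Thus $0.051\int y'^3$ lies in $(0.101,0.153)$. It follows that $\theta(0.07)<0<\theta(0.122)$, so $\theta$ has a zero.

*Spectrum.* The essential spectrum of $K$ is $[2(1-a),\infty)$, and $Ky'=0$. We use Ky Fan's trace argument [17]. Let $z$ be any further eigenvalue, counted with algebraic multiplicity. Then $K$ has a two-dimensional invariant subspace on which its trace is $z$. For an orthonormal basis $\psi_1,\psi_2$ of this subspace, (8) and Bessel's inequality give

$$
\operatorname{Re}z=Q(\psi_1)+Q(\psi_2)\ge2(0.63)-1.2=0.06 .
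$$

This proves (a).

Normalize $\|\psi^*\|=1$ and $\langle\psi^*,\chi\rangle\ge0$. Both $y'$ and $\psi^*$ satisfy $Q=0$. By (8), the squared cosine of their angle with $\chi$ is at least $0.63/1.2>\frac12$. Hence $\langle\psi^*,y'\rangle>0$ and $\langle\psi^*,\chi\rangle>0.68$. Since $\|\chi-(1-y^2)\|<0.25$, we get $\langle\psi^*,1-y^2\rangle>0.43$.

Differentiating $F$ along the shifts $y+c$ and the scalings $c^2y(c\xi)$ yields

$$
K\big[1+ay+\tfrac a2\xi y'\big]=(\beta+aE)y''-(3+a^2)(1-y^2)+2(1-a^2).
$$

Pair this with $\psi^*$ and use $\|y''\|<2.5$. The result is $2(1-a^2)\int\psi^*>1.29-0.12>0$. ∎

This DW carries over to the cavity.

**Lemma 3.** *Let $d=0$ and let $\delta$ be small. At some pump $S_M$, Eq. (4) has a stationary DW $\Phi=\delta^2U(\xi)e_0+o(\delta^2)$, rising from a lower cw state to an upper one. Its linearization $\mathcal L$ has the following properties.*

*(P1) For some $\kappa>0$, the operator $\lambda M-\mathcal L$ is invertible in $\operatorname{Re}\lambda\ge-\kappa$, except for an algebraically simple eigenvalue $0$. The inverse is bounded for large $|\lambda|$.*

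*(P2) The adjoint null vector $\Psi$, normalized by $\langle\Psi,M\Phi'\rangle=1$, satisfies $\langle\Psi,f\rangle>0$. Moreover $\langle\Psi,\Pi\Phi'\rangle\to9/(40+9\varepsilon)$ as $\delta\to0$.*

*(P3) At both cw states, the spatial eigenvalues nearest the imaginary axis form a simple complex quadruplet. Both tails of $\Phi'$ and of $\Psi$ have nonzero components along these modes.*

*Proof.* By Lemma 1 there are $k_0,\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$,

$$
(\lambda M-\mathcal A(k))^{-1}=\frac{e(k)\,e^*(k)^{\mathsf T}}{\lambda-\lambda_c(k)}+R(k,\lambda).
$$

Here $R$ is bounded and $\lambda_c$ is the real critical root. The vectors $e,e^*$ are its right and left eigenvectors, with $e^*\!\cdot Me=1$, and are set to zero for $|k|>k_0$. For $|k|\le k_0$ these quantities are smooth in $k^2$ and $\delta^2$. With $k=\delta q/\ell$, we have there

$$
2-\delta^{-4}\lambda_c\ge c(1+q^4).
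$$

We regard them as Fourier multipliers in $\xi$, acting on the algebras $X^j=H^j\oplus\operatorname{span}\{1,\tanh\xi\}$, $j\ge1$.

*Existence.* With $W=\delta^2eU+\delta^4Z$, the stationary problem is equivalent to

$$
Z=RN,\qquad U=(2-\delta^{-4}\lambda_c)^{-1}\big[2U+\delta^{-2}e^*\!\cdot N\big],\tag{9}
$$

where $N=\mathcal N(eU+\delta^2Z,eU+\delta^2Z)+\frac12\delta^2Yf$. The prefactor is also set to zero for $|k|>k_0$.

The expansion leading to (6) shows that $e_0^*\cdot\mathcal N(e_0,e_0)=0$ at the centre, where $e_0^*=e^*(0)$. For $\delta>0$ this quantity is $O(\delta^4)$. Hence $\delta^{-2}$ enters (9) only through $\delta^{-2}(e-e_0)$ and $\delta^{-2}(e^*-e_0^*)$. These symbols are $O(1+q^2)$, and they converge to second-order differential operators with error $O(\delta(1+|q|)^3)$. The prefactor is $O((1+q^4)^{-1})$ and converges with error $O(\delta(1+|q|)^{-3})$. The symbols $e,e^*,R$ converge to constants with error $O(\delta(1+|q|))$.

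It follows that the bracket in (9) converges in $X^1$. The right-hand side of (9) therefore converges in $C^1$, on bounded sets, as a map on $(U,Z)\in X^4\times X^2$. After elimination of $Z$, the limit is the solvability condition at order $\delta^6$, that is, the stationary form of (6).

By Lemma 2, $K:X^4\to X^0$ has index zero, kernel spanned by $y'$, and a range that misses the constant $1$. The implicit function theorem, with a phase condition and with $Y$ as an unknown, gives $\Phi$ and $S_M$.

*Spectrum.* For $|\lambda|\ge\lambda_0$ and $\operatorname{Re}\lambda\ge-\kappa$, invertibility follows from Lemma 1 and a Neumann series, since $\Phi=O(\delta^2)$.

For $\lambda=\delta^4\zeta$ with $|\lambda|\le\lambda_0$, we split the eigenvalue problem as in (9) and eliminate the second component by a Neumann series. This leaves

$$
(\zeta-\delta^{-4}\lambda_c)\psi=K_\delta(\lambda)\psi,
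$$

with $K_\delta:H^2\to L^2$ uniformly bounded. For large $|\zeta|$ with $\operatorname{Re}\zeta\ge-1$, the inverse of the left-hand side is $O(|\zeta|^{-1/2})$ from $L^2$ to $H^2$. There is then no spectrum.

For bounded $\zeta$, the problem in the form (9) converges in norm to that for $\tau\zeta+K$. The operator Rouché theorem [18] states that a small perturbation of a holomorphic Fredholm family preserves the total algebraic multiplicity inside a contour on which the family is invertible. So there is exactly one eigenvalue with $\operatorname{Re}\zeta\ge-0.03/\tau$. Translation invariance places it at zero, which proves (P1).

The kernel and cokernel of the linearization of (9) converge as well. At the centre,

$$
e_0^*\cdot(N_u,N_w)=-\frac{2\sqrt3}{\tau}\operatorname{Im}\frac{N_u/z_1-gN_w/z_2}{\omega}.
$$

Thus $e_0^*\cdot f=2/\tau$ and $e_0^*\cdot\Pi e_0=9/(40+9\varepsilon)$. Together with Lemma 2(b), this gives (P2).

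*Tails.* By (5), four of the eight spatial eigenvalues stay away from the imaginary axis. Applying the reduction to constant states shows that the other four are $(\delta/\ell)(\Lambda+o(1))$, with $\Lambda$ as in Lemma 2(c).

Choose $\kappa_*>0$ such that (5) has no root with $0<|\operatorname{Im}k|\le2\kappa_*$. The operator at the centre is then invertible in the spaces with weight $e^{\pm\kappa_*x}$. So are its small perturbations $\mathcal L$ and $\mathcal L^*$. A bounded null vector with no slow component in one tail decays there at the fast rate. It then lies in one of these weighted spaces and must vanish. This proves (P3). ∎

We turn to the locking of two DWs. The argument is a version of Lin's method [19] and of its stability theory [20], and it does not use reversibility. Fix $\alpha$ and $d$, and multiply (4) by $M^{-1}$, keeping the same symbols.

Let $\Phi_1$ lead from a background cw state to a plateau cw state $W_p$, and let $\Phi_2$ lead back. Their speeds are $c_j(S)$ and their linearizations are $\mathcal L_j$. Their adjoint null vectors $\Psi_j$ satisfy $\langle\Psi_j,\Phi_j'\rangle=1$. Below, $\kappa>0$ may decrease from line to line.

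**Lemma 4.** *Suppose that both DWs have size $O(\delta^2)$ and satisfy (P1), and that $c_1=c_2=v_M$ and $\Gamma=c_1'-c_2'\ne0$ at $S_M$. Suppose that the leading stable and unstable spatial eigenvalues of $W_p$ are simple complex pairs, containing $-\Lambda_1$ and $\Lambda_2$ respectively. Suppose also that the plateau tails of $\Phi_j'$ and $\Psi_j$ have nonzero leading components.*

*Then there is a branch of LSs obeying (3), and (3) may be differentiated twice in $L$. The spectrum of each LS in $\operatorname{Re}\lambda\ge-\kappa$ consists of the translation eigenvalue and one real eigenvalue*

$$
\lambda_L=(\Gamma+o(1))\,S'(L).\tag{10}
$$

*The LS is stable when $\lambda_L<0$.*

*Proof.* Translate $\Phi_2$ and $\Psi_2$ by $L$, and put $W^0=\Phi_1+\Phi_2-W_p$. Work in a frame of speed $v$. Since $\Gamma\neq0$, the numbers $v_j=v-c_j(S)$ are coordinates for $(S,v)$. The nonlinearity is quadratic, so the residual of $W^0$ is exactly

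$$
v_1\Phi_1'+v_2\Phi_2'+h,\qquad h=2\mathcal N(\Phi_1-W_p,\Phi_2-W_p),\qquad\|h\|=O(Le^{-\nu L}).
$$

*Linear estimate.* Let $\mathcal L$ be the linearization at $W^0$, or at an exponentially close profile, with $v_j$ exponentially small. Choose cutoffs with $\rho_1^2+\rho_2^2=1$ that switch on $[L/3,2L/3]$ and have derivatives $O(1/L)$. On the support of $\rho_j$, the operator $\mathcal L$ differs from $\mathcal L_j$ by $o(1)$. Hence

$$
\sum_j\rho_j(\lambda-\mathcal L_j)^{-1}\rho_j
$$

inverts $\lambda-\mathcal L$ from both sides up to $o(1)$, uniformly on compact subsets of $\{\operatorname{Re}\lambda\ge-\kappa\}\setminus\{0\}$. Lemma 1(b) covers large $|\lambda|$.

Integrating around zero, we find exactly two eigenvalues in this half-plane. Their spectral projection is $\sum_j\Phi_j'\langle\Psi_j,\cdot\rangle+o(1)$, and $\mathcal L$ has a uniformly bounded inverse on the complement. Both $\mathcal L\Phi_j'$ and $\mathcal L^*\Psi_j$ are $O(e^{-\kappa L})$. So the ranges of the projection and of its adjoint lie within $O(e^{-\kappa L})$ of $\operatorname{span}\{\Phi_j'\}$ and $\operatorname{span}\{\Psi_j\}$.

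*Existence.* The map $(r,v_1,v_2)\mapsto\mathcal Lr+v_1\Phi_1'+v_2\Phi_2'$, restricted to $\langle\Psi_j,r\rangle=0$, is therefore uniformly invertible. A contraction argument gives a locally unique solution $W_L=W^0+r$, with

$$
\|r\|_{H^2}+|v_1|+|v_2|=O(Le^{-\nu L}).
$$

The same bound holds for $L$-derivatives, because it holds for those of $h$. Pair the equation with $\Psi_j$ and use $\mathcal L_j^*\Psi_j=0$. Every term other than $v_j$ and $\langle\Psi_j,h\rangle$ gains a factor $e^{-\kappa L}$, so

$$
v_j=-\langle\Psi_j,h\rangle+O(e^{-(\nu+\kappa)L}).\tag{11}
$$

To the left of $L$, the leading part of $\Phi_2-W_p$ is $\operatorname{Re}[e^{-\Lambda_2L}H(x)]$. Here $H\propto e^{\Lambda_2x}$ is a nonzero solution of the equation linearized at $W_p$. Since $\mathcal L_1H=2\mathcal N(\Phi_1-W_p,H)$,

$$
\langle\Psi_1,h\rangle=\operatorname{Re}\Big[e^{-\Lambda_2L}\int\Psi_1\cdot\mathcal L_1H\,dx\Big]+O(e^{-(\nu+\kappa)L}).
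$$

By Green's formula, the integral is the boundary pairing at $+\infty$ of $H$ with the $e^{-\Lambda_2x}$ component of $\Psi_1$. It is nonzero, because that component is present and $\Lambda_2$ is simple. In the same way, $\langle\Psi_2,h\rangle$ has a nonzero leading term in $e^{-\Lambda_1L}$. Finally,

$$
v_2-v_1=\Gamma(S-S_M)+O((S-S_M)^2),
$$

so (11) gives (3).

*Stability.* Let $W_b(S)$ be the background state and $\dot W_b$ its $S$-derivative. Let $\partial_S\mathcal G$ be the constant $S$-derivative of the right-hand side of the equation. Put $V=\partial_LW_L-S'\dot W_b$, which equals $-\Phi_2'+O(e^{-\kappa L})$ in $H^2$. Differentiating the equation along the branch gives

$$
\mathcal LV+v'W_L'=-S'\,(\partial_S\mathcal G+\mathcal L\dot W_b).
$$

The bracket equals $2\mathcal N(W_L-W_b,\dot W_b)$ and has norm $O(\sqrt L)$.

The adjoint spectral subspace contains a vector $\tilde\Psi=\Psi_1-\Psi_2+O(e^{-\kappa L})$ orthogonal to $W_L'$. It is an adjoint eigenvector for the second eigenvalue $\lambda_L$. Pair the last equation with $\tilde\Psi$, and use $\langle\Psi_j,\partial_S\mathcal G\rangle=-c_j'$ and $\langle\Psi_j,\mathcal L\dot W_b\rangle=o(1)$. This gives (10).

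If $\lambda_L<0$, the resolvent is bounded on $\operatorname{Re}\lambda\ge0$ once the translation mode is projected out. In a Hilbert space this implies exponential decay of the semigroup [21]. The decay holds in $L^2$, and hence in the domain $H^2$. The nonlinearity is a smooth map of $H^2$. For such semilinear equations, linear decay modulo translation implies exponential convergence to a translate [22, Sec. 4.3]. ∎

Without walk-off, we take the DW of Lemma 3 and its mirror image. By (P2) the speed of the rising DW decreases with $S$. Thus $\Gamma<0$ for a bright LS and $\Gamma>0$ for a dark one. Property (P3) supplies the remaining hypotheses of Lemma 4 for either plateau. By reflection symmetry, $\Lambda_1=\Lambda_2=\nu+i\Omega$, $C_1=C_2$ and $v(L)=0$. Equation (3) becomes

$$
S(L)-S_M=Ce^{-\nu L}\cos(\Omega L+\varphi)+O(e^{-(\nu+\kappa)L}),\qquad C\ne0 .
$$

This is collapsed snaking. Successive folds are asymptotically $\pi/\Omega$ apart in width, and their offsets from $S_M$ have limiting ratio $-e^{-\pi\nu/\Omega}$. By (10), stability changes at every fold of the wide states.

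Finally, we switch on the walk-off. By (P1) and the implicit function theorem, the rising DW continues to a travelling one for small $\hat d$ and $S-S_M$. Its speed $c_\uparrow(S,\hat d)$ satisfies, at the starting point,

$$
S_h\,\partial_Sc_\uparrow=-\langle\Psi,f\rangle<0,\qquad\partial_{\hat d}\,c_\uparrow=\langle\Psi,\Pi\Phi'\rangle,
$$

in the normalization of Lemma 3. Reflection gives a falling DW with speed $c_\downarrow(S,\hat d)=-c_\uparrow(S,-\hat d)$. The equation $c_\uparrow=c_\downarrow$ therefore has a locally unique solution $S_M(\hat d)$, and this solution is even. The common speed follows from (P2).

Property (P1) persists, by continuity for bounded $\lambda$ and by Lemma 1(b) for large $\lambda$. Simple spatial eigenvalues and nonzero tail coefficients persist too. Since $\varepsilon$ lies in a compact interval, all this holds for $|\hat d|\le d_0$, with $d_0$ independent of $\alpha$. This proves (i), and Lemma 4 gives (ii) and (iii).

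For (iv), we must exclude cancellation between the two terms in (3), whose exponents may now differ. For small $\hat d$, the $\Lambda_j$ and $C_j$ are close to their common values at $d=0$. The phase difference of the two terms is affine in $L$. It is either a small constant or vanishes modulo $2\pi$ along a sequence of widths tending to infinity. In both cases there are $L_n\to\infty$ at which the two terms are nearly in phase.

Divide $S-S_M$ by $|C_1e^{-\Lambda_1L_n}|+|C_2e^{-\Lambda_2L_n}|$. On $[L_n,L_n+4\pi/\Omega]$ the quotient is $C^1$-close to

$$
e^{-\nu(L-L_n)}\cos\big(\Omega(L-L_n)+\varphi_n\big),
$$

for small $d_0$ and large $n$. Each such interval therefore contains simple zeros of both slopes, with a fold between them. By (iii), one of these zeros is a stable LS. This proves (iv). Every hypothesis used is open in $\alpha,\Delta_1,\Delta_2,\eta_2$, which completes the proof of the Theorem. ∎

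In summary, we have proved the DW locking scenario of [9] on an open set of parameters of Eq. (1), and extended it to all large widths. Infinitely many bright and dark LSs are nonlinearly stable at one pump value. Walk-off splits the locking law into two damped oscillations but removes neither family, and the speed of wide LSs converges exponentially to that of the DWs.

The result has limits. It concerns small-amplitude states on the infinite line, and we have not estimated $d_0$ or the admissible size of $\delta$. It does not cover the particular cavity computed in [9], which has $\alpha=1$, $\Delta_2=2\Delta_1$ and $\eta_2=1/2$ together. Large $d$ is reached by increasing $\alpha$, $\Delta_2$ and $\eta_2$ in proportion, so there is no conflict with the loss of LSs seen there in a fixed cavity. The tails are also strongly damped, which makes the pump intervals of the wide states very narrow.

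**References**

[1] S. A. Diddams, J. Opt. Soc. Am. B **27**, B51 (2010).

[2] F. Leo *et al.*, Nat. Photonics **4**, 471 (2010).

[3] P. Parra-Rivas, E. Knobloch, D. Gomila, and L. Gelens, Phys. Rev. A **93**, 063839 (2016).

[4] L. Bengel and B. de Rijk, arXiv:2502.03189 (2025).

[5] L. Bengel and B. de Rijk, arXiv:2608.14077 (2026).

[6] C. Etrich, U. Peschel, and F. Lederer, Phys. Rev. Lett. **79**, 2454 (1997).

[7] F. Leo *et al.*, Phys. Rev. A **93**, 043831 (2016).

[8] T. Hansson *et al.*, Opt. Lett. **43**, 6033 (2018).

[9] C. Mas Arabí, P. Parra-Rivas, T. Hansson, L. Gelens, S. Wabnitz, and F. Leo, Opt. Lett. **45**, 5856 (2020); arXiv:2006.03570.

[10] P. Parra-Rivas, C. Mas Arabí, and F. Leo, arXiv:2108.01367 (2021).

[11] P. Coullet, C. Elphick, and D. Repaux, Phys. Rev. Lett. **58**, 431 (1987).

[12] J. Knobloch and T. Wagenknecht, Physica D **206**, 82 (2005).

[13] S. Trillo and M. Haelterman, Opt. Lett. **21**, 1114 (1996).

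[14] G. Kozyreff and M. Tlidi, Chaos **17**, 037103 (2007).

[15] P. Parra-Rivas, A. R. Champneys, F. Al Saadi, D. Gomila, and E. Knobloch, arXiv:2208.04009 (2022).

[16] G. Pöschl and E. Teller, Z. Phys. **83**, 143 (1933).

[17] K. Fan, Proc. Natl. Acad. Sci. USA **36**, 31 (1950).

[18] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[19] X.-B. Lin, Proc. R. Soc. Edinburgh A **116**, 295 (1990).

[20] B. Sandstede, Trans. Am. Math. Soc. **350**, 429 (1998).

[21] J. Prüss, Trans. Am. Math. Soc. **284**, 847 (1984).

[22] T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, 2013).
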